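\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\alg{\mathfrak{g}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\Z{\mathcal{Z}}
\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\fl{\mathfrak{l}}
\def\fk{\mathfrak{k}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\SU}{SU}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\large\bf Bubble divergences from cohomology jump loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
The divergence degree of a flat spinfoam amplitude is a cellular Betti number when the foam is simply connected or the structure group is Abelian. More generally it is a twisted Betti number, provided that singular flat connections can be neglected. We compute the amplitude without this assumption, for every compact connected structure group, whenever the fundamental group of the foam is virtually K\"ahler, virtually Abelian, or that of a closed Seifert or Sol 3-manifold. The degree is an explicit maximum over the loci where twisted cohomology jumps. The power of the logarithm is the length of the longest chain of maximizing loci, and when it vanishes we also obtain the dominant part. We evaluate the result for the Ponzano-Regge model on all closed oriented aspherical Seifert manifolds, and find fractional degrees as well as logarithms.
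\end{abstract}

\maketitle

\section{Introduction}

Spinfoam models assign amplitudes to two-dimensional cell complexes, or \emph{foams}. The basic example is the flat model, whose amplitude counts the flat $G$-connections on a foam $\Gamma$, with $G$ a compact Lie group. It includes the Ponzano-Regge model of 3d gravity \cite{PR}, discrete BF theory \cite{ooguri}, and lattice Yang-Mills theory at vanishing coupling. This amplitude usually diverges, and one would like to read off its growth with a cutoff $\Lambda$,
\be\label{asym}
\Z_\tau(\Gamma,G)\sim C\,\Lambda^{\Omega}(\log\Lambda)^m,\qquad 0<C<\infty,
\ee
from the topology of $\Gamma$. The exponent $\Omega$ is the \emph{divergence degree}.

Bonzom and Smerlak \cite{BS1} found that $\Omega=(\dim G)\,b_2(\Gamma)$ if $\Gamma$ is simply connected or $G$ is Abelian. For foams with a single flat connection they also gave bounds, the lower one being $(\dim G)(b_2+\chi-1)/2$. Extending work of Barrett and Naish-Guzman \cite{barrett}, they later identified $\Omega$ with the second twisted Betti number of a non-singular flat connection, and $C$ with a Reidemeister torsion volume \cite{BS2}. This assumes that the singularities of the space of flat connections do not contribute. They single out this assumption as the main limitation of the method, and leave its range of validity open \cite{BS2,BS3}.

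The singularities have been controlled in special cases. Surfaces are covered by two-dimensional Yang-Mills theory \cite{witten,forman}. On tori, the quartic zero modes were studied by Coste et al.\ \cite{coste}, and Austing and Wheater \cite{AW} determined when the associated matrix integrals converge, by an induction over subalgebras. For a general foam, resolution of singularities guarantees an expansion of the form \eqref{asym} \cite{AGV}, but does not express its exponents through cohomology.

Here we compute the contribution of all flat connections, singular or not, for large classes of foams. We divide the flat connections into \emph{strata} $S$ on which the second twisted Betti number takes a constant value $b^2(S)$. We write $r(S)$ for the number of solutions of the linearized flatness equations that are transverse to $S$, and set
\be\label{omega}
\omega(S)=b^2(S)-\frac{r(S)}{k}.
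\ee
For every compact connected $G$, we prove the following.
\begin{itemize}
\item Suppose that $\pi_1(\Gamma)$ is virtually $K$ or $K\times\ZZ$, with $K$ the fundamental group of a compact K\"ahler manifold. Then $\Omega=\max_S\omega(S)$ with $k=2$, and $m$ is the length of the longest chain of maximizing strata. This covers all compact K\"ahler manifolds and all closed flat manifolds.
\item The same formula holds for closed 3-manifolds modelled on any of the seven non-hyperbolic Thurston geometries, with $k=3$ for Nil and $\widetilde{\mathrm{SL}}_2$, and $k=2$ otherwise.
\item In these cases, singular connections are negligible if and only if all maximizing strata have $r=0$. Whenever $m=0$, the constant $C$ is an explicit integral over the maximizing strata.
\end{itemize}
For the Ponzano-Regge model on closed oriented aspherical Seifert manifolds, we obtain $\Omega$ and $m$ in closed form. The topological part of the degree is $1/3$ for infinitely many of them and $3/2$ for the Hantzsche-Wendt manifold, and Heisenberg nilmanifolds have $m=1$.

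Our main input is the deformation theory of Goldman and Millson \cite{GM}, who showed that representation varieties of K\"ahler groups in compact groups have quadratic singularities. Wang \cite{wang} studied the cohomology jump loci in the same setting. The point we exploit is that the homogeneous description holds at \emph{every} flat connection, so that scaling can be iterated from one stratum to the next. Section \ref{prelim} sets up the notation, section \ref{power} proves the powercounting formula, section \ref{classes} establishes its hypothesis for the groups above, and section \ref{examples} evaluates it.

\section{Preliminaries}\label{prelim}

Let $G$ be a compact connected Lie group of dimension $D$, with Lie algebra $\alg$ and a bi-invariant metric of unit volume. Let $\Gamma$ be a finite connected 2-complex, with fundamental group $\Pi$ and Euler characteristic $\chi$. Contracting a maximal tree does not change the amplitude, so we take $\Gamma$ to have one vertex, $E$ edges and $F$ faces.

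Connections form the manifold $\A=G^E$. The face holonomies define the curvature map $H:\A\to G^F$, and the flat connections form the compact set $\F=H^{-1}(\mathbf 1)=\Hom(\Pi,G)$. We write $|H|$ for the distance from $H$ to $\mathbf 1$, and $\eta=\log H$ near $\F$. With $K_\tau$ the heat kernel, the regularized amplitude is
\be
\Z_\tau=\int_\A dA\,\prod_f K_\tau\bigl(H_f(A)\bigr),\qquad \Lambda=(4\pi\tau)^{-1/2}.
\ee
By the small-time asymptotics of $K_\tau$, the integrand is exponentially small away from $\F$. Near $\F$ it equals
\be\label{heat}
\Lambda^{FD}\,e^{-\pi\Lambda^2|\eta|^2}\bigl(\psi+O(\tau)\bigr),
\ee
where $\psi$ is smooth, positive, and equal to $1$ on $\F$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\subsection{Twisted cohomology and its jump loci}

For $\phi\in\F$, let $b^i_\phi=\dim H^i(\Gamma,\alg_\phi)$, where $\Pi$ acts on $\alg$ through $\mathrm{Ad}\,\phi$. The differential $dH_\phi$ is the twisted coboundary operator \cite{BS2}, so that
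\be\label{euler}
b^2_\phi=FD-\rk dH_\phi=D\chi+b^1_\phi-b^0_\phi .
\ee
A \emph{stratum} is a connected component of a level set of $\phi\mapsto b^2_\phi$ on $\F$. These level sets are semi-algebraic, so there are finitely many strata. For any submanifold $S\subset\F$ on which $b^2_\phi$ is constant, put
\be
\ell(S)=\rk dH_\phi,\qquad r(S)=\dim\ker dH_\phi-\dim S\qquad(\phi\in S).
\ee

On every foam, each such $S$ gives a lower bound,
\be\label{lower}
\Z_\tau\geq c\,\Lambda^{b^2(S)-r(S)/2},\qquad c>0.
\ee
To see this, take local coordinates $(u,x,y)$ in which $S=\{x=y=0\}$ and $\partial_u,\partial_x$ span $\ker dH$ along $S$. Then $\eta=O(|y|+|x|^2)$, and it suffices to integrate \eqref{heat} over $|x|\leq\Lambda^{-1/2}$, $|y|\leq\Lambda^{-1}$. For $S=\{\mathbf 1\}$, the exponent is the lower bound $D(b_2+\chi-1)/2$ of \cite{BS1}. We will see that for K\"ahler groups, the best of the exponents \eqref{lower} is the exact degree.

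\subsection{Conical foams}

Let $R_\phi$ be the completed local ring of the real scheme $\Hom(\Pi,G)$ at $\phi$. Concretely, it is the ring of formal power series on $\A$ at $\phi$, modulo the components of $\eta$. It may have nilpotents, and it depends only on $\Pi$, $G$ and $\phi$.

For $k\geq2$, a \emph{$k$-cone} is a ring isomorphic to $\R[[z]]/(P)$, where $P$ is a vector-valued homogeneous polynomial of degree $k$ and $(P)$ is the ideal of its components. We allow $P=0$. The \emph{vertex} of $P$ is the linear space of vectors $z_0$ such that $P(z+z_0)=P(z)$ for all $z$. We call $\Gamma$, or $\Pi$, \emph{$k$-conical} if $R_\phi$ is a $k$-cone for every $\phi\in\F$.

\section{Stratified powercounting}\label{power}

Write $S<S'$ if $S\neq S'$ and $S$ lies in the closure of $S'$.

\begin{theorem}\label{main}
Let $\Gamma$ be $k$-conical. Then the strata are analytic submanifolds of $\A$, partially ordered by $<$. Define $\omega(S)$ by \eqref{omega}, set $\Omega=\max_S\omega(S)$, and call $S$ dominant if $\omega(S)=\Omega$. Then \eqref{asym} holds, where $m$ is the largest integer for which there is a chain $S_0<\dots<S_m$ of dominant strata. If $m=0$, then
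\be\label{dominant}
C=\sum_{S\ \mathrm{dominant}}\ \int_S\frac{d\phi}{\det' dH_\phi}\int_{N_\phi}dX\ e^{-\pi|P_\phi(X)|^2}.
\ee
\end{theorem}

In \eqref{dominant}, the measures are Riemannian, $\det'$ is the product of the non-zero singular values, and $N_\phi$ is the orthogonal complement of $T_\phi S$ in $\ker dH_\phi$. The polynomial $P_\phi$ is the leading obstruction to deforming $\phi$. To define it, take an analytic curve $A(s)$ with $A(0)=\phi$, $A'(0)=X$ and $\eta(A(s))=O(s^k)$, and let $P_\phi(X)$ be the component of $\lim_{s\to0}s^{-k}\eta(A(s))$ orthogonal to $\im dH_\phi$. The proof shows that this is well defined.

In the two cases of \cite{BS1}, all strata have $r=0$ and $b^2=Db_2(\Gamma)$, and we recover the degree found there.

\subsection{Normal form}

\begin{lemma}\label{normal}
Let $\Gamma$ be $k$-conical, let $\phi$ lie in the stratum $S$, and let $R_\phi\simeq\R[[z]]/(P)$ exhibit $R_\phi$ as a $k$-cone. Write $z=(u,x)$, with $u$ in the vertex of $P$ and $x$ in a complement. There is an analytic chart $(u,x,y)$ on a product of balls $U$ centred at $\phi$ such that:
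\begin{enumerate}
\item[(i)] the components of $\eta$ and those of $(y,P(x))$ generate the same ideal on $U$, and $|H|\asymp|y|+|P(x)|$;
\item[(ii)] $S\cap U=\{x=y=0\}$, so that $r(S)$ is the codimension of the vertex;
\item[(iii)] the other strata meeting $U$ are exactly the $S'>S$. They satisfy $\ell(S')>\ell(S)$, and $S'\cap U$ is invariant under translations of $u$ and positive dilations of $x$ within $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Real analytic local rings with isomorphic completions are isomorphic \cite{artin}. We may therefore assume that $\R\{z\}/(P)$ is the ring of analytic germs at $\phi$ modulo $(\eta)$. Lift the $z_i$ to functions on $\A$, and choose $\ell=\ell(S)$ components $y_j$ of $\eta$ with independent differentials. Then $(z,y)$ is a chart, and $(\eta)=(y,P)$. Shrinking the chart gives (i).

At a flat point $\phi'=(u,x,0)$, the rank of $dH$ is $\ell+\rk dP_x$. Suppose that $dP_x=0$. Then $R_{\phi'}=\R[[u',x']]/J$, where $J=(P(x+x'))$ lies in the square of the maximal ideal $\m$. By hypothesis $R_{\phi'}$ is a $k$-cone, necessarily in the same number of variables. Comparing the dimensions of the quotients by $\m^k$ gives $J\subset\m^k$. Thus the polynomial $x'\mapsto P(x+x')$ has no terms of degree less than $k$, and so it equals $P(x')$. Hence $x$ lies in the vertex, which means $x=0$. This proves (ii), and shows that the rank exceeds $\ell$ at all other flat points of $U$.

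Flatness and the rank of $dP_x$ are unchanged by translating $u$ and dilating $x$. So every stratum $S'$ meeting $U$ is invariant under these operations, and contains $S\cap U$ in its closure. It follows that, for any stratum $S'$, the set $S\cap\overline{S'}$ is both open and closed in $S$. Since $S$ is connected, (iii) follows.
\end{proof}

In particular, $<$ is a partial order, and strata with $r=0$ are maximal for it. They consist of the non-singular connections.

\subsection{Divergence degree}

Put $\lambda(S)=FD-\omega(S)=\ell(S)+r(S)/k$. Let $\lambda_S$ be the minimum of $\lambda$ over the strata $S'\geq S$, and let $m_S$ be the length of the longest chain of such strata attaining this minimum. We claim that, for $\phi\in S$ and every small enough neighbourhood $U$ of $\phi$,
\be\label{local}
\vol\{A\in U:|H(A)|\leq\epsilon\}\asymp\epsilon^{\lambda_S}|\log\epsilon|^{m_S}\qquad(\epsilon\to0).
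\ee

We argue by descending induction on $\ell=\ell(S)$, and write $r=r(S)$. It is enough to treat arbitrarily small products of balls whose closure lies in the chart of Lemma \ref{normal}. Rescale the coordinates so that the radii are $1$, and set
\be
v(\epsilon)=\vol\{|x|\leq1:|P(x)|\leq\epsilon\},\qquad
w(\epsilon)=\vol\{\tfrac12<|x|\leq1:|P(x)|\leq\epsilon\}.
\ee
By (i), the volume in \eqref{local} is comparable to $\epsilon^\ell v(\epsilon)$, up to constant rescalings of $\epsilon$. If $r=0$, we are done. Otherwise, homogeneity gives
\be\label{dyadic}
v(\epsilon)=\sum_{j\geq0}2^{-jr}\,w(2^{jk}\epsilon).
\ee
If there is no stratum $S'>S$, then $P$ vanishes only at $0$, and $v(\epsilon)\asymp\epsilon^{r/k}$ as claimed.

In the remaining case, let $\lambda'$ be the minimum of $\lambda$ over the strata $S'>S$, and let $m'$ be the length of the longest chain of these strata attaining it. The shell $\frac12\leq|x|\leq1$ in $\overline U$ is compact. By (ii) and (iii), all its flat points lie on strata $S'>S$, and each such stratum meets its interior. The induction hypothesis gives an upper bound from a finite cover of the shell, and a matching lower bound from one interior point. With $a=\lambda'-\ell$, this yields
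\be
w(\epsilon)\asymp\epsilon^a(1+|\log\epsilon|)^{m'}\quad(\epsilon\leq1),\qquad w(\epsilon)\asymp1\quad(\epsilon\geq1).
\ee
Let $J$ be the integer part of $k^{-1}\log_2(1/\epsilon)$. Then \eqref{dyadic} becomes
\be
v(\epsilon)\asymp\epsilon^{r/k}+\epsilon^a\sum_{j=0}^J2^{j(ka-r)}(1+J-j)^{m'}\asymp
\begin{cases}
\epsilon^aJ^{m'}&\text{if }\lambda'<\lambda(S),\\
\epsilon^aJ^{m'+1}&\text{if }\lambda'=\lambda(S),\\
\epsilon^{r/k}&\text{if }\lambda'>\lambda(S).
\end{cases}
\ee
In these three cases, $(\lambda_S,m_S)$ equals $(\lambda',m')$, $(\lambda',m'+1)$ and $(\lambda(S),0)$ respectively. This proves \eqref{local}.

Covering $\F$ by finitely many neighbourhoods, we find that $\mathcal V(\epsilon)=\vol\{|H|\leq\epsilon\}$ is comparable to $\epsilon^{FD-\Omega}|\log\epsilon|^m$. Since
\be\label{layer}
\int_\A dA\ e^{-\pi\Lambda^2|H|^2}=\int_0^\infty ds\ 2\pi s\,e^{-\pi s^2}\,\mathcal V(s/\Lambda),
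\ee
it follows from \eqref{heat} that $\Z_\tau\asymp\Lambda^\Omega(\log\Lambda)^m$. Finally, a Laplace integral with non-negative analytic phase and smooth compactly supported amplitude has an asymptotic expansion in terms of the form $\Lambda^{-\alpha}(\log\Lambda)^\beta$ \cite[Ch.~7]{AGV}. Our two-sided estimate identifies the leading term, and \eqref{asym} follows.

\subsection{Dominant part}

Suppose now that $m=0$, and put $\lambda=FD-\Omega$. The positive measures $\zeta_\tau=\Lambda^{-\Omega}\prod_fK_\tau(H_f)\,dA$ have bounded mass. Let $\zeta$ be a weak limit point as $\tau\to0$. It is carried by $\F$, and we determine it on each stratum $S$ using the chart above.

Let $S$ be non-dominant. If $\lambda<\ell$, then $\zeta_\tau(U)=O(\Lambda^{\lambda-\ell})$ tends to $0$. Otherwise, \eqref{local} gives $v(\epsilon)\leq c\,\epsilon^{\lambda-\ell}$ for all $\epsilon>0$, and therefore
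\be
\vol\{|x|\leq\rho:|P(x)|\leq\epsilon\}=\rho^r\,v(\rho^{-k}\epsilon)\leq c\,\rho^{k(\lambda(S)-\lambda)}\epsilon^{\lambda-\ell}.
\ee
As in \eqref{layer}, this implies $\zeta(U\cap\{|x|<\rho\})=O(\rho^{k(\lambda(S)-\lambda)})$. Letting $\rho\to0$ shows that $\zeta(S)=0$.

Let $S$ be dominant. Then $v(\epsilon)\asymp\epsilon^{r/k}$, so by homogeneity $\{|P|\leq1\}$ has finite volume in $\R^r$, and $e^{-c|P|^2}$ is integrable for every $c>0$. Write $\eta=M_1y+M_2P(x)$ with analytic matrices $M_1,M_2$. Along $S$, the matrix $M_1$ is injective with image $\im dH$. A curve through a point of $S$ satisfies $\eta=O(s^k)$ exactly when $y=O(s^k)$. Hence $P_\phi$ is well defined, and is the component of $M_2P$ orthogonal to $\im dH_\phi$.

Now substitute $x=\Lambda^{-1/k}x'$ and $y=\Lambda^{-1}y'$. By (i), the rescaled integrand is bounded by a multiple of $e^{-c(|y'|^2+|P(x')|^2)}$. By dominated convergence, $\zeta|_U$ is carried by $S$, with density
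\be
\mathcal J(u)\int dx'dy'\ e^{-\pi|M_1y'+M_2P(x')|^2}
=\frac{\mathcal J(u)}{\det(M_1^TM_1)^{1/2}}\int dx'\ e^{-\pi|P_\phi(x')|^2}
\ee
with respect to $du$. Here $\mathcal J$ is the Riemannian density of the chart. It is the product of three Jacobians, associated with $T_\phi S$, $N_\phi$ and $(\ker dH_\phi)^\perp$. The first two give the measures $d\phi$ and $dX$, and the third turns $\det(M_1^TM_1)^{1/2}$ into $\det'dH_\phi$.

Thus $\zeta$ is unique, and its total mass is \eqref{dominant}. This completes the proof of Theorem \ref{main}.

We also obtain a criterion for the assumption of \cite{BS2}. If all dominant strata have $r=0$, then $m=0$, the degree is their twisted Betti number, and $C=\sum_S\int_Sd\phi/\det'dH_\phi$. This is the integral related to torsion in \cite{BS2}, and we have shown that it converges. If some dominant stratum has $r>0$, then either $m>0$, or singular connections carry a positive fraction of $C$.

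\section{Groups with conical singularities}\label{classes}

\begin{theorem}\label{groups}
Let $G$ be any compact connected Lie group, and let $\Pi'$ have finite index in $\Pi$.
\begin{enumerate}
\item[(i)] If $\Pi'$ is $K$ or $K\times\ZZ$, with $K$ a K\"ahler group, then $\Pi$ is $2$-conical.
\item[(ii)] If $\Pi'$ is the fundamental group of an oriented circle bundle with non-zero Euler number over a closed oriented surface of positive genus, then $\Pi$ is $3$-conical.
\item[(iii)] If $\Pi'=\ZZ^2\rtimes\ZZ$ with hyperbolic monodromy, then every $R_\phi$ is a power series ring.
\end{enumerate}
\end{theorem}

Case (i) includes all virtually Abelian groups, and the closed 3-manifolds with geometry $S^3$, $S^2\times\R$, $\mathbb E^3$ or $\mathbb H^2\times\R$. Case (ii) covers Nil and $\widetilde{\mathrm{SL}}_2$, and case (iii) covers Sol \cite{scott}.

We use two results of Goldman and Millson \cite{GM}, whose paper also treats crystallographic groups and the Heisenberg group.
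\begin{itemize}
\item[(GM1)] If $\Pi$ is a K\"ahler group and $G$ is compact, then every $R_\phi$ is a $2$-cone.
\item[(GM2)] Let $\Pi=\pi_1(M)$ with $M$ a closed manifold. Suppose that the twisted de Rham complex $\dR(M,\alg_\phi)$ is linked, by quasi-isomorphisms of differential graded Lie algebras, to a finite-dimensional one $L$ with $dL^0=0$. Then $R_\phi$ is a power series ring over the completed local ring at $0$ of the scheme $\{x\in L^1:dx+\frac12[x,x]=0\}$.
\end{itemize}
To obtain (GM2) in this form, recall that \cite{GM} identifies deformations of $\phi$ modulo conjugation with Maurer-Cartan elements of $L$ modulo gauge. The Maurer-Cartan ring is a hull for this functor because $dL^0=0$, and $R_\phi$ is versal for it. A versal ring is a power series ring over a hull \cite{schlessinger}.

\subsection{Finite covers and K\"ahler groups}

\begin{lemma}\label{fixed}
If a finite group $Q$ acts on a $k$-cone $R$, then the ring $R/(qf-f:q\in Q,\ f\in R)$ of the fixed subscheme is a $k$-cone. It is a power series ring if $R$ is one.
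\end{lemma}

\begin{proof}
We use the usual linearization by averaging. The Euler derivation $\sum z_i\partial_i$ descends to $R=\R[[z]]/(P)$, and acts as multiplication by $j$ on $\m^j/\m^{j+1}$. Its average $\mathcal E$ over $Q$ is a derivation with the same property, and commutes with $Q$. Hence $\mathcal E$ is diagonalizable on every $R/\m^j$. Its eigenspaces give a $Q$-equivariant isomorphism of $R$ with the completion of its associated graded ring $\R[z]/(P)$. On the latter, $Q$ acts by linear substitutions. The fixed subscheme is therefore defined by the restriction of $P$ to the fixed subspace.
\end{proof}

It follows that $\Pi$ is $k$-conical as soon as a normal subgroup $\Pi_0$ of finite index is. Indeed, let $\Gamma_0\to\Gamma$ be the corresponding cover, with deck group $Q$. Before gauge fixing, the scheme of flat connections on $\Gamma_0$ is $\Hom(\Pi_0,G)\times G^{|Q|-1}$, whose completed local rings are $k$-cones. The group $Q$ acts on it by permuting edges, and the fixed subscheme is $\Hom(\Pi,G)$. The same argument transfers smoothness from $\Pi_0$ to $\Pi$.

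Now take for $\Pi_0$ the normal core of $\Pi'$ in $\Pi$. Then $\Pi_0$ is of the same type as $\Pi'$, except possibly when $\Pi'=K\times\ZZ$. In that case it contains $(\Pi_0\cap K)\times(\Pi_0\cap\ZZ)$ as a normal subgroup of finite index, and we apply the argument twice. So it suffices to prove Theorem \ref{groups} for $\Pi=\Pi'$.

For $\Pi=K$, this is (GM1). For $\Pi=K\times\ZZ$, consider the K\"ahler group $K\times\ZZ^2$, and the involution that inverts its last generator $t$. Extend $\phi$ by $t\mapsto\mathbf1$. Near this point of $\Hom(K\times\ZZ^2,G)$, the fixed subscheme $t^2=\mathbf1$ coincides with the subscheme $t=\mathbf1$, because squaring is a local isomorphism at $\mathbf 1$. This subscheme is $\Hom(K\times\ZZ,G)$, and Lemma \ref{fixed} proves (i).

\subsection{Seifert manifolds}\label{seifert}

We prove (ii) in a form that will be needed later. Models of the kind below are familiar in Sasakian geometry, where they go back to Tievsky; see \cite{PS}, and \cite{kasuya} for twisted coefficients.

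Let $M$ be a closed oriented aspherical Seifert manifold, with base orbifold $B$, fibre class $h$ and Euler number $e$. Write $B=\Sigma/Q$ and $M=M'/Q$, where $Q$ is finite and $M'$ is a circle bundle over the closed oriented surface $\Sigma$. Let $\mathsf w$ be the orientation character of $B$. The geometric structure of $M$ provides a connection form $\theta$ on $M'$ and an area form $\sigma$ on $\Sigma$, both transforming by $\mathsf w$ under $Q$, with $d\theta=e\sigma$ \cite{scott}.

Let $\fl\subset\alg$ be the subalgebra fixed by $\phi(h)$. It defines an orthogonal local system on $B$. Its complement $\fl^\perp$ has no cohomology along the fibres, and hence none on $M'$. So the inclusion of
\be
\dR(\Sigma,\fl)\oplus\theta\,\dR(\Sigma,\fl)
\ee
in $\dR(M',\alg_\phi)$ is a quasi-isomorphism.

By the $dd^c$-lemma, the maps $\dR(\Sigma,\fl)\leftarrow\ker d^c\to H^*(\Sigma,\fl)$ are quasi-isomorphisms of differential graded Lie algebras \cite{GM}. They commute with multiplication by $\sigma$, so by the five lemma they remain quasi-isomorphisms after $\theta$ is adjoined. They are also $Q$-equivariant, since $Q$ preserves $d^c$ up to sign. Taking invariants, we may apply (GM2) to
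\be
L=H^*(B,\fl)\oplus\theta\,H^*(B,\fl\otimes\mathsf w),\qquad d(x+\theta x')=e\sigma x'.
\ee
Put $V=H^1(B,\fl)$ and $W=H^0(B,\fl\otimes\mathsf w)$. The Maurer-Cartan equations for $a+\theta\xi$, with $a\in V$ and $\xi\in W$, are
\be\label{MC}
e\sigma\xi+\tfrac12[a,a]=0,\qquad[\xi,a]=0.
\ee
For $e=0$ they are homogeneous quadratic. For $e\neq0$, multiplication by $e\sigma$ is an isomorphism $W\to H^2(B,\fl)$. The first equation then gives $\xi=\mu(a)$ with $\mu$ quadratic, and there remains the homogeneous cubic $P(a)=[\mu(a),a]$. This proves (ii).

Let us also find the vertices. Let $V_0\subset V$ and $W_0\subset W$ be the kernels of the pairing $(\xi,a)\mapsto[\xi,a]$, and let $p$ and $p'$ be their codimensions. The form $\int\langle[\xi,a]\wedge a'\rangle$ is symmetric in $a,a'$, and is a non-zero constant multiple of the pairing of $\xi$ with $[a,a']$. For $e=0$, polarizing \eqref{MC} therefore shows that the vertex is $V_0\oplus W_0$.

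For $e\neq0$, the vertex is $V_0$. It contains $V_0$ by the same symmetry. Conversely, $|\mu(a)|^2$ is a constant multiple of $\int\langle P(a)\wedge a\rangle$. If $a_0$ lies in the vertex, then $|\mu(a+sa_0)|^2$ is affine in $s$ and non-negative, hence constant. So the polynomial $\mu(a+sa_0)$ is constant in $s$, and Poincar\'e duality gives $a_0\in V_0$.

Let $\chi_B$ be the Euler characteristic of the surface underlying $B$, and let $q_1,\dots,q_n$ be loops around the cone points. Set $\kappa=\dim W=\dim H^2(B,\fl)$ and
\be\label{tdef}
t=\dim V-b^0_\phi-\kappa=-\chi_B\dim\fl+\sum_j\bigl(\dim\fl-\dim\fl^{q_j}\bigr).
\ee
We have $b^1_\phi=\dim V$ if $e\neq0$, and $b^1_\phi=\dim V+\kappa$ if $e=0$. By \eqref{euler} and Lemma \ref{normal}(ii), the stratum through $\phi$ has $\omega=D\chi+\iota(\phi)$, where
\be\label{iota}
\iota(\phi)=\begin{cases}t+\kappa-p/3&\text{if }e\neq0,\\ t+2\kappa-(p+p')/2&\text{if }e=0.\end{cases}
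\ee
This holds for every compact connected $G$.

\subsection{Sol manifolds}

Let $\Pi=\ZZ^2\rtimes\langle g\rangle$ with hyperbolic monodromy, and let $\fl$ now be the subalgebra fixed by $\phi(\ZZ^2)$. On $H^1(\ZZ^2,\alg_\phi)=\R^2\otimes\fl$, the generator $g$ acts as the tensor product of a hyperbolic and an orthogonal matrix. It therefore has no eigenvalue $1$, and the Wang sequence gives $H^1(\Pi,\alg_\phi)=\fl/(g-1)\fl\simeq\fl^g$.

Every class in this space is tangent to a family of flat connections, obtained by multiplying $\phi(g)$ by elements of the centralizer of $\phi$. Together with conjugations, these families give an analytic map into $\F$ whose differential is onto $\ker dH_\phi$. Thus $\F$ contains a submanifold through $\phi$ of dimension $\dim\ker dH_\phi$, and $R_\phi$ is a power series ring. This proves (iii), and completes the proof of Theorem \ref{groups}.

\section{Explicit degrees}\label{examples}

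\subsection{The Ponzano-Regge model}

Take $G=\SU(2)$ and $M$ as in section \ref{seifert}. Let $\Gamma$ be the 2-skeleton of the complex dual to a triangulation of $M$ with $N$ vertices. Then $\chi=N$, and $\Omega=3N+I(M)$ with $I(M)=\max_\phi\iota(\phi)$. In the terminology of \cite{BS3}, $I(M)$ is the topological part of the degree.

The group $\pi_1(M)$ is generated by $h$, the $q_j$, and either handle generators $a_i,b_i$ or crosscap generators $v_i$. The $v_i$ conjugate $h$ to $h^{-1}$, and the other generators commute with $h$. The remaining relations are
\be\label{presentation}
q_j^{\alpha_j}h^{\beta_j}=1,\qquad q_1\cdots q_n\,Y=h^b,\qquad Y=\prod_i[a_i,b_i]\ \text{ or }\ \prod_iv_i^2,
\ee
with $\alpha_j\geq2$ coprime to $\beta_j$. Put
\be
\nu=n-\chi_B,\qquad T=2n-3\chi_B.
\ee
Asphericity implies $\nu\geq0$, with equality only when $B$ is a torus or a Klein bottle without cone points. We call $M$ \emph{exceptional} if $\nu=1$ and there are $\varepsilon=\pm1$ and complex numbers $z_j\neq\pm1$ such that
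\be\label{star}
z_j^{\alpha_j}=\varepsilon^{\beta_j},\qquad z_1\cdots z_n=(-1)^{\chi_B}\varepsilon^b.
\ee

\begin{theorem}\label{table}
For every closed oriented aspherical Seifert manifold, the pair $(I(M),m)$ is as follows.
\[
\begin{array}{l|c|c}
 & e\neq0 & e=0\\ \hline
\nu\geq1,\ \text{not exceptional} & (T,\,0) & (T,\,0)\\
\text{exceptional} & (T+\frac13,\,0) & (T+\frac12,\,0)\\
\nu=0 & (1,\,1) & (2,\,0)
\end{array}
\]
Singular connections are negligible in the first row, and in the last row when $e=0$. They are not negligible in the other cases.
\end{theorem}

\begin{proof}
We first evaluate \eqref{iota} on four types of flat connections.

(a) If $\phi(h)\neq\pm\mathbf1$, then $\fl\simeq\mathsf w$ is a line. So $t=-\chi_B$, $\kappa=1$ and $p=p'=0$.

Otherwise $\fl=\alg$, and $\kappa$ is the multiplicity of $\mathsf w$ in $\alg$. Let $n'$ be the number of non-central $\phi(q_j)$, so that $t=2n'-3\chi_B$, and put $\nu'=n'-\chi_B\leq\nu$.

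(b) If $\kappa=0$, then $p=p'=0$.

(c) If $\kappa=1$, then $\alg=\mathsf w\oplus\mathfrak p$. A generator of $W$ annihilates $\mathsf w$ and maps the plane $\mathfrak p$ isomorphically to $\mathfrak p\otimes\mathsf w$. So $\mathfrak p$ contains neither $\mathsf w$ nor the trivial representation, and $p=\dim H^1(B,\mathfrak p)=2\nu'$. Moreover $p'=1$ if $\nu'>0$, and $p'=0$ if $\nu'=0$.

(d) If $\kappa\geq2$, then $\alg=\mathsf w\oplus\mathsf w\oplus\R$ and $n'=0$. Here $\kappa=3$ if $B$ is orientable, and $\kappa=2$ if not. The centralizer of $W$ in $\alg$ is zero, so $p=\dim V=3(\kappa-1-\chi_B)$. Moreover $p'=\kappa$ if $V\neq0$, and $p'=0$ if $V=0$.

Substituting in \eqref{iota}, we get the following values of $T-\iota(\phi)$.
\[
\begin{array}{l|c|c|l}
\text{type} & e\neq0 & e=0 & \\ \hline
\text{(a), or (c) with }\nu'=0 & 2\nu-1 & 2\nu-2 & r=0\\
\text{(b)} & 2(n-n') & 2(n-n') & r=0\\
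\text{(c) with }\nu'>0 & 2\nu-1-\frac43\nu' & 2\nu-\frac32-\nu' & r>0\\
\text{(d) with }V\neq0 & \nu+n-1 & \frac12(3\nu+n-3) & r>0\\
\text{(d) with }V=0 & \nu+n-1 & 2\nu-2 & r=0
\end{array}
\]

Next we decide which types occur. If $\phi(h)$ is central and $\kappa\geq1$, the images of $q_j,a_i,b_i$ lie in one maximal torus, and those of the $v_i$ reverse its axis, so that $\phi(v_i)^2=-\mathbf1$. Hence $\phi(Y)=(-1)^{\chi_B}$. For $\nu=1$, it follows that a connection of type (c) or (d) with $n'=n$ gives a solution of \eqref{star}. Conversely, a solution of \eqref{star} gives a connection of type (c) with $\nu'=1$. When $n=0$, we choose $\phi(v_1)$ and $\phi(v_2)$ with distinct axes to ensure $\kappa=1$.

We claim that a connection of type (b) with $n'=n$ exists whenever $\nu\geq1$ and $M$ is not exceptional. If $n=0$, take the trivial connection when $B$ is non-orientable. When $B$ is orientable its genus is at least two, and we send $a_1,a_2$ to non-commuting elements and the other generators to $\mathbf1$.

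If $n\geq1$, take $\phi(h)=-\mathbf1$. Let $\mathcal C_j$ be the set of non-central solutions of $q^{\alpha_j}=(-1)^{\beta_j}$ in $\SU(2)$, and define the angle $\vartheta\in[0,\pi]$ of an element through its eigenvalues $e^{\pm i\vartheta}$. The angles in $\mathcal C_j$ are $\pi l/\alpha_j$, with $0<l<\alpha_j$ and $l\equiv\beta_j$ mod $2$. They include one in $[\pi/3,2\pi/3]$, unless $\alpha_j=4$, in which case they are $\pi/4$ and $3\pi/4$.

If the underlying surface is not a sphere, choose $\phi(q_j)\in\mathcal C_j$ with non-central product. Commutators and squares are both onto $\SU(2)$, so \eqref{presentation} can be solved. Then $\phi(Y)$ is non-central, and $\kappa=0$.

For the sphere we have $n\geq3$. Products of elements with angles $\frac\pi2+\delta$ and $\frac\pi2+\delta'$ realize all angles in $[\,|\delta-\delta'|,\ \pi-|\delta+\delta'|\,]$. Hence $\mathcal C_i\mathcal C_j$ contains all elements with angle in $[\pi/3,2\pi/3]$, and all those with angle in $[\pi/4,3\pi/4]$ if $\alpha_i=4$. By induction, passing through the angle $\pi/2$, longer products also contain all angles in $[\pi/3,2\pi/3]$.

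For $n=3$, this solves \eqref{presentation}, after relabelling so that $\alpha_1=4$ if some $\alpha_j=4$. The solution has $\kappa=0$ because $M$ is not exceptional. For $n\geq4$, we can solve \eqref{presentation} with $\phi(q_1q_2)$ having any angle in $[\pi/3,2\pi/3]$. Choose an irrational multiple of $\pi$. Then the finite-order elements $\phi(q_1)$ and $\phi(q_2)$ do not commute, and $\kappa=0$. This proves the claim.

We can now read off the maximum. If $\nu\geq2$, all entries are positive except that of type (b) with $n'=n$, which is zero. If $\nu=1$ and $M$ is not exceptional, all entries that occur are non-negative, and those with $r>0$ are positive. (Type (d) with $n=0$ would give a solution of \eqref{star}.) In both cases $I(M)=T$, and the dominant strata are non-singular.

If $M$ is exceptional, the only negative entry is that of type (c) with $\nu'=1$, which is $-1/3$ or $-1/2$. These connections all have the same $b^2_\phi$, so their strata are incomparable, and $m=0$.

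Finally, let $\nu=0$, so that $T=0$. There is a connection of type (d) with $\phi(h)=\mathbf1$: the trivial one for the torus, and one with $\phi(v_1)=\phi(v_2)$ of square $-\mathbf1$ for the Klein bottle. In both cases it is a limit of connections of type (c). For $e=0$, only the first row of the last table is dominant, with $\iota=2$. For $e\neq0$, this row and type (d) both give $\iota=1$. The former strata are maximal, and the latter all have the same $b^2_\phi$, so $m=1$.
\end{proof}

For example, every $M$ with base $S^2(\alpha,\alpha,\alpha)$ and $\alpha\geq3$ odd is exceptional: take $\varepsilon=1$ and $(z_j)=(z,z,z^{-2})$, with $z$ a primitive $\alpha$-th root of unity. If $e\neq0$, then
\be
\Z_\tau\sim C\,\Lambda^{3N+1/3}.
\ee
The Hantzsche-Wendt manifold has base $\R P^2(2,2)$ and $e=0$. It is exceptional, with $\varepsilon=-1$ and $z_j=\pm i$, so $\Z_\tau\sim C\Lambda^{3N+3/2}$. Heisenberg nilmanifolds have $\Z_\tau\sim C\Lambda^{3N+1}\log\Lambda$. No formula of the type $\Omega=b^2_\phi$, $m=0$ can give these results.

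As a check, the flat half-turn manifold fibres both over $S^2(2,2,2,2)$ and over the Klein bottle. Theorem \ref{table} gives $(2,0)$ for both fibrations.

\subsection{Tori}

To show the dependence on $G$, let $\Pi=\ZZ^n$ with $n\geq2$, and let $\alg$ be simple, of rank $l$ and Coxeter number $\mathsf h$, so that $D=l(\mathsf h+1)$. Write $\fk=H^0(\Pi,\alg_\phi)=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ its centre and $\mathfrak s$ semisimple. Applying (GM2) to the parallel forms on the torus gives the equations $[x_i,x_j]=0$ on $\fk^n$, whose vertex is $\mathfrak z^n$. Therefore
\be
\omega=D\chi+(n-1)\dim\mathfrak z+\tfrac12(n-2)\dim\mathfrak s .
\ee

Every nilpotent $X\in\alg_{\mathbb C}$ satisfies $(\ad X)^{2\mathsf h-1}=0$, and regular ones satisfy $(\ad X)^{2\mathsf h-2}\neq0$ \cite{kostant}. So the simple factors of $\mathfrak s$ have Coxeter number at most $\mathsf h$, and $\dim\mathfrak s\leq(\mathsf h+1)\rk\mathfrak s$. Since $\dim\mathfrak z+\rk\mathfrak s\leq l$, the maximum is attained when $\fk$ is a Cartan subalgebra or when $\fk=\alg$:
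\be
\Omega=D\chi+\max\bigl\{(n-1)\,l,\ \tfrac12(n-2)D\bigr\}.
\ee
If the two terms differ, only one of these two types is dominant, and $m=0$. They agree only for $(n,\alg)=(4,\mathfrak{su}(2))$ and $(3,\mathfrak{su}(3))$. There, exactly these two types are dominant, and the trivial connection is a limit of Cartan ones, so $m=1$.

The singular term is the larger one precisely when $(n-2)(\mathsf h-1)>2$. The inner integral in \eqref{dominant} is then a bosonic Yang-Mills matrix integral, and our inequality agrees with the convergence criterion of \cite{AW}.

\section{Conclusion}

For the groups considered here, twisted cohomology determines the divergence of a foam exactly, provided that it is evaluated on all strata and corrected by $r/k$. Non-singular strata give the formula of Bonzom and Smerlak, singular ones can give fractional degrees, and ties between nested strata give logarithms.

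The method needs the equations of flatness to be homogeneous, of the same degree, at every flat connection. This cannot hold for all foams, nor for all closed 3-manifolds, whose representation schemes can have essentially arbitrary singularities \cite{KM}. For general foams we obtain only the lower bound \eqref{lower}. We have also not evaluated $C$ when $m>0$. A natural next step is to treat quasi-homogeneous equations of several degrees, which arise for quasi-projective groups.

\end{document}
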